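\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\G}{\mathcal G}
\newcommand{\Hb}{\mathcal H}
\newcommand{\Orb}{\mathcal O}
\newcommand{\PD}{\mathsf{PD}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ind}{ind}

\begin{document}

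\title{Index theory on Carnot manifolds beyond flat orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goffeng and Kuzmin solved the index problem for $H$-elliptic operators on the generic irreducible representations of the osculating groups. They assumed that these groups are all isomorphic, that their generic coadjoint orbits are flat, and that a wrong way map in $K$-theory is onto. We remove the first two hypotheses and replace the third by a necessary and sufficient condition on the symbol. A second order differential operator on $\C P^3$ shows that this condition can fail, even rationally.

The main step is the construction of a bundle of irreducible representations over every continuous trace subquotient of the $C^*$-algebra of a bundle of nilpotent Lie groups. For a single group this proves the nilpotent case of a conjecture of Raeburn and Rosenberg: such subquotients have vanishing Dixmier--Douady class.
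\end{abstract}

\maketitle

\section*{Introduction}

This paper asks how much of the index theory of hypoelliptic operators is visible in the generic irreducible representations of the osculating groups. Let $X$ be a compact Carnot manifold with osculating groupoid $T_HX\to X$. An $H$-elliptic operator $D$ on $X$ has a class $[D]\in K_0(X)$ and a symbol class $[\sigma_H(D)]\in K_0(C^*(T_HX))$. Goffeng and Kuzmin \cite{GK} computed the first from the second on the space $\Gamma_X$ of flat coadjoint orbits when $X$ is \emph{$\mathbf F$-regular}. This means that
\begin{enumerate}[(a)]
\item the osculating groups are all isomorphic;
\item their generic coadjoint orbits are flat, that is, affine spaces modelled on the annihilator of the centre;
\item the wrong way map $K^*(\Gamma_X)\to K^*(X)$ is onto.
\end{enumerate}

We call an open subset $\Gamma$ of the spectrum $\widehat{T_HX}$ \emph{admissible} if the corresponding ideal $\iota:I_\Gamma\hookrightarrow C^*(T_HX)$ has continuous trace. Dense admissible sets exist on every Carnot manifold, by \cite[Theorem 6.2.11]{GPe}, and Proposition \ref{criterion} recognizes admissible sets from their orbits. Write $p:\Gamma\to X$ for the projection. A \emph{bundle of representations} over $\Gamma$ is a Hilbert space bundle $\Hb\to\Gamma$ with a $C_0(\Gamma)$-linear isomorphism $I_\Gamma\cong C_0(\Gamma,\K(\Hb))$. It defines a Morita isomorphism $M_\Hb:K_*(I_\Gamma)\to K^*(\Gamma)$.

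\begin{thm}\label{main}
Let $X$ be any compact Carnot manifold and $\Gamma\subseteq\widehat{T_HX}$ any admissible set. Then $\Gamma$ is a spin$^c$-manifold, and it carries a bundle of representations $\Hb$ such that the following holds for every $H$-elliptic operator $D$.
\begin{enumerate}[i)]
\item A class $\xi\in K^0(\Gamma)$ satisfies
\[
[D]=p_*(\xi\cap[\Gamma])\in K_0(X)
\]
if and only if $\iota_*M_\Hb^{-1}(\xi)=[\sigma_H(D)]$. In that case
\[
\ind(D)=\int_\Gamma\ch(\xi)\wedge\mathrm{Td}(\Gamma).
\]
\item Such a class exists if and only if $[\sigma_H(D)]$ vanishes in $K_0(C^*(T_HX)/I_\Gamma)$.
\item If $p:\Gamma\to X$ has a continuous section, such a class exists for every $D$.
\end{enumerate}
\end{thm}

Any other bundle of representations $\Hb'$ satisfies $\Hb\cong\Hb'\otimes\mathfrak M$ for a line bundle $\mathfrak M$. Computing with $\Hb'$ therefore inserts a factor $\mathrm e^{c_1(\mathfrak M)}$ in the integral. This is the metaplectic correction of \cite{GK}. If $X$ is $\mathbf F$-regular, then $\Gamma_X$ is admissible and (c) says that every symbol class lifts to $I_{\Gamma_X}$, so we recover \cite[Theorems 1--3]{GK}. New cases include Engel manifolds, nilmanifolds of any graded group, and manifolds whose osculating groups vary; see Section \ref{sec:examples}.

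\section{Background and context}

We follow \cite{GK} for Carnot manifolds, for the calculus of van Erp--Yuncken \cite{vEY}, and for geometric cycles on noncompact spin$^c$-manifolds. Recall from \cite{DH} that $D$ is $H$-elliptic exactly when the symbols of $D$ and $D^*$ are injective in every nontrivial irreducible representation of the osculating groups.

Van Erp \cite{vE} reduced the index problem on contact manifolds to inverting the Connes--Thom isomorphism $\psi:K^*(T^*X)\to K_*(C^*(T_HX))$ of \cite{Ni}. The reduction holds for all Carnot manifolds \cite{Mo1,GK}, and in a modified form for maximally hypoelliptic operators \cite{Mo2}. Mohsen \cite{Mo1} inverts $\psi$ for any filtration by embedding the osculating groups in larger groups and using their regular representations. Baum and van Erp \cite{BvE} invert it on co-oriented contact manifolds by means of the irreducible representations on Fock space, and \cite{GK} extends their method to flat orbits. Gorokhovsky and van Erp \cite{GvE1,GvE2} have local formulas in the contact case. Theorem \ref{main} belongs to the line of \cite{BvE,GK}.

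The obstacle to leaving the flat orbits is the existence of $\Hb$. Raeburn and Rosenberg \cite[Conjecture 4.18]{RR} conjectured that every continuous trace subquotient of the $C^*$-algebra of an exponential Lie group has vanishing Dixmier--Douady class. The nilpotent case is \cite[Conjecture 3.2]{LR}, and it is restated as a conjecture in \cite{GK}. It was known for two-step groups \cite{LR}, for some families of higher step \cite{BBL}, and for groups with an abelian subgroup of codimension one \cite{BB}. The ideal of flat orbits is treated in \cite{GK}.

We use two ideas from earlier work. One is Mohsen's localized Connes--Thom map \cite{Mo2}, together with his passage to a free nilpotent group. He defines this map for sets of orbits that are invariant under homotheties, and we need it for arbitrary locally closed sets. The other is the deformation of flat orbit representations to Fock representations in \cite{GK}, which we replace by a deformation of an arbitrary orbit to its tangent space. The relation between convergence of orbits and multiplicities of representations has been studied by other methods in \cite{Lu,AKLSS}. Proposition \ref{criterion} is close to that work, and we give a $K$-theoretic proof which covers bundles of groups.

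\section{Main results}

Let $\G\to X$ be a bundle of nilpotent Lie groups, not necessarily locally trivial, with Lie algebra bundle $\g$. For a locally closed set $Y\subseteq\widehat\G$, write $A_Y$ for the corresponding subquotient of $C^*(\G)$ and $\Xi_Y\subseteq\g^*$ for the union of the orbits in $Y$. Section \ref{sec:CT} constructs a Connes--Thom map $\mu_Y:K^*(\Xi_Y)\to K_*(A_Y)$.

\begin{thm}\label{bundle}
Assume that $A_Y$ has continuous trace.
\begin{enumerate}[i)]
\item The projection $\Xi_Y\to Y$ has a continuous section. The tangent spaces of the orbits along any such section form a symplectic vector bundle, which defines a Thom map $\tau_Y:K^*(Y)\to K^*(\Xi_Y)$.
\item There is a Hilbert space bundle $\Hb\to Y$ with a $C_0(Y)$-linear isomorphism $A_Y\cong C_0(Y,\K(\Hb))$.
\item The bundle $\Hb$ can be chosen so that $M_\Hb\circ\mu_Y\circ\tau_Y=\mathrm{id}_{K^*(Y)}$.
\end{enumerate}
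\end{thm}

The $C^*$-algebra of a connected nilpotent Lie group is a quotient of that of its universal cover. Taking $X$ to be a point therefore proves the nilpotent case of the conjecture.

\begin{cor}\label{conj}
For every connected nilpotent Lie group $G$, every continuous trace subquotient of $C^*(G)$ has vanishing Dixmier--Douady class.
\end{cor}

One would like the conclusion of Theorem \ref{main}.iii) with no hypothesis at all. This is false.

\begin{thm}\label{counter}
Give $X=\C P^3$ its holomorphic contact distribution. There is an $H$-elliptic differential operator $D$ of order two on $X$ such that
\[
k[D]\neq p_*(\xi\cap[\Gamma])
\]
for every admissible $\Gamma$, every $\xi\in K^0(\Gamma)$ and every integer $k\neq0$. In particular $X$ satisfies \textup{(a)} and \textup{(b)} but not \textup{(c)}.
\end{thm}

Whether (a) and (b) imply (c) was left open in \cite{GK}. Theorem \ref{counter} shows that the nongeneric representations cannot be avoided in general. Theorem \ref{strata} takes them into account, and it applies to every $H$-elliptic operator on every compact Carnot manifold.

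\section{Summary of contents}

Section \ref{sec:CT} constructs $\mu_Y$. Section \ref{sec:deform} deforms orbits to their tangent spaces and computes $\mu_Y$ on a single orbit. Section \ref{sec:crit} uses this computation to characterize continuous trace geometrically. In Section \ref{sec:bundle} we apply the characterization to the deformation itself and prove Theorem \ref{bundle}. The index theorems are in Section \ref{sec:index}, and the examples and Theorem \ref{counter} are in Section \ref{sec:examples}.

\section{Bundles of nilpotent Lie groups and the Connes--Thom map}\label{sec:CT}

In Sections \ref{sec:CT}--\ref{sec:bundle}, $X$ is a locally compact, second countable Hausdorff space of finite covering dimension. We let $\g\to X$ be a real vector bundle of finite rank with a continuous, fibrewise nilpotent Lie bracket. The Campbell--Hausdorff formula makes it a bundle $\G$ of simply connected groups.

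Write $q:\g^*\to\widehat\G$ for the Kirillov map, $p:\widehat\G\to X$ for the projection, and $\Orb_y=q^{-1}(y)$. Each $\Orb_y$ is a closed submanifold of $\g^*_{p(y)}$ diffeomorphic to some $\R^{2d}$. The Kirillov form is $\omega_\eta(U_1,U_2)=\eta([U_1,U_2])$. The tangent space at $\eta$ of the orbit through $\eta$ is the range of $\omega_\eta$, which is dual to $\g_x/\ker\omega_\eta$.

\subsection{Orbits and strata}
We use three facts about a simply connected nilpotent Lie group $N$.
\begin{enumerate}[(N1)]
\item $C^*(N)$ is liminal, and the Kirillov map $\n^*\to\widehat N$ is continuous and open \cite{Br}.
\item There is a finite partition $\widehat N=\Omega_1\sqcup\dots\sqcup\Omega_r$, with each $\Omega_1\cup\dots\cup\Omega_k$ open, into sets invariant under the homotheties $\eta\mapsto t\eta$, $t>0$. The subquotient for $\Omega_k$ is $C_0(\Omega_k)\otimes\K(\Hb_k)$ for a Hilbert space $\Hb_k$. For each $k$ there is a splitting $\n^*=V\oplus V'$ such that the orbits in $\Omega_k$ are graphs of polynomial maps $V\to V'$, of bounded degree and with coefficients continuous on $\Omega_k$. See \cite{NPe}, \cite[Theorem 4.11]{BBL} and \cite[Section 3.1]{CG}.
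\item For $f\in C_c^\infty(N)$, the trace $\Tr\pi(f)$ is the integral of the Fourier transform of $f\circ\exp$ over the orbit of $\pi$, for the Liouville measure. On a $2d$-dimensional orbit that is a graph over $V$, this measure is $(2\pi)^{-d}|\Pf_\eta|^{-1}\mathrm dv$, where $\Pf_\eta$ is the Pfaffian of $\omega_\eta$ on the annihilator $(V')^\perp$. For the splittings in (N2), $\Pf_\eta$ is constant along each orbit. See \cite[Sections 4.2, 4.3]{CG}.
\end{enumerate}

Since $X$ is finite-dimensional, finitely many sections span every fibre of $\g$. They define surjections $\n\to\g_x$, continuous in $x$, from a fixed free nilpotent Lie algebra $\n$. Fibre integration makes $C^*(\G)$ a quotient of $C_0(X)\otimes C^*(N)$, and transposition embeds $\g^*$ in $X\times\n^*$ as the corresponding closed invariant set.

By (N1), $C^*(\G)$ is therefore liminal and $q$ is continuous and open. In particular, locally closed sets $Y\subseteq\widehat\G$ correspond to locally closed invariant sets $\Xi_Y\subseteq\g^*$. We call the sets $\widehat\G\cap(X\times\Omega_k)$ the \emph{strata} of $\widehat\G$.

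\subsection{The map $\mu_Y$}
Let $\g_{\rm ad}\to X\times[0,1]$ be $\g$ with the bracket $t[\cdot,\cdot]$ over $t\in[0,1]$. For $t>0$ it has the same coadjoint orbits as $\g$, and for $t=0$ its orbits are points. If $Y\subseteq\widehat\G$ is locally closed, then $\Xi_Y\times[0,1]$ is invariant and locally closed in $\g_{\rm ad}^*$. Let $\mathbb A_Y$ be the corresponding subquotient of $C^*(\G_{\rm ad})$. It has evaluation maps $\mathrm{ev}_0$ onto $C_0(\Xi_Y)$ and $\mathrm{ev}_1$ onto $A_Y$.

\begin{proposition}
The map $\mathrm{ev}_0$ is an isomorphism in $K$-theory.
\end{proposition}

\begin{proof}
For $t>0$, multiplication by $t$ is an isomorphism from $(\g,t[\cdot,\cdot])$ to $\g$. It identifies $\ker\mathrm{ev}_0$ with the subquotient of $C_0((0,1]\times X)\otimes C^*(N)$ for the set
\[
\{(t,t^{-1}\Orb_y):0<t\le1,\ y\in Y\}.
\]
Let $Y_k$ be the part of $Y$ in the $k$-th stratum. Since $\Omega_k$ is invariant under homotheties, the part of the displayed set over $\Omega_k$ is homeomorphic to $(0,1]\times Y_k$. By (N2), $\ker\mathrm{ev}_0$ has a finite composition series with the contractible subquotients $C_0((0,1]\times Y_k)\otimes\K(\Hb_k)$. Its $K$-theory thus vanishes.
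\end{proof}

We define
\[
\mu_Y=(\mathrm{ev}_1)_*\circ(\mathrm{ev}_0)_*^{-1}:K^*(\Xi_Y)\to K_*(A_Y).
\]
By construction, $\mu$ commutes with extension from relatively open subsets, with restriction to relatively closed subsets, and with the boundary maps. It is invariant under isomorphisms of bundles. If $Y$ consists of representations of a quotient bundle of $\G$, then $\mu_Y$ may be computed in that quotient.

\subsection{The Heisenberg case}
Let $(W,\omega)$ be a symplectic vector bundle over a space $Y$ as above. Consider $W\oplus\R Z$ with the bracket $[U_1,U_2]=\omega(U_1,U_2)Z$, and identify $Y$ with the closed set of orbits $W_y^*\times\{1\}$. A compatible complex structure gives a Fock bundle $\mathcal F$ with $A_Y\cong C_0(Y,\K(\mathcal F))$. We give $W^*$ the complex structure for which the symbols of annihilation operators are complex linear, and write $\Th:K^*(Y)\to K^*(W^*)$ for its Thom isomorphism.

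\begin{lemma}\label{heis}
In this situation $M_{\mathcal F}\circ\mu_Y\circ\Th=\mathrm{id}$.
\end{lemma}

\begin{proof}
This is the quantized form of Bott periodicity; see \cite{ENN}, \cite{BvE} and \cite[Section 16]{GK}. We recall the argument to fix the normalization. The algebra $\mathbb A_Y$ is associated with the unitary frame bundle of $W$ and with the $U(d)$-equivariant field of Weyl $C^*$-algebras over $[0,1]$, whose annihilation operators satisfy $[a_j,a_k]=0$ and $[a_j,a_k^*]=t\delta_{jk}$. Let $\epsilon_j$ denote exterior multiplication on $\wedge\C^d$, and put
\[
Q=\sum_j(a_j\otimes\epsilon_j+a_j^*\otimes\epsilon_j^*),\qquad\text{so that}\qquad Q^2=\sum_ja_j^*a_j+t\deg .
\]
By Mehler's formula, $\mathrm e^{-Q^2}$ is a continuous family of Gaussians, and the invariant odd operator $Q$ defines an equivariant $K$-theory class of the field. At $t=0$ this is the Thom class. At $t=1$ the kernel of $Q$ is spanned by the vacuum in degree zero, on which $U(d)$ acts trivially.
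\end{proof}

The same convention orients every coadjoint orbit. It singles out a generator $b_y$ of $K^0(\Orb_y)\cong\Z$, namely the Thom class of a tangent space transported by an oriented open embedding.

\subsection{Ranks}
Let $Y\subseteq\widehat\G$ be locally closed and Hausdorff. Then $A_Y$ is a continuous field of elementary $C^*$-algebras over $Y$, so a class $a\in K_0(A_Y)$ has a rank $\rk_ya\in\Z$ at each point.

Fix $y_0\in Y$. By functional calculus, a rank one projection at $y_0$ extends to a field of nonzero projections near $y_0$. Let $m(y)\ge1$ be the rank of this field. The fibre at $y_0$ is the inductive limit of the algebras $A_K$ over compact neighbourhoods $K$ of $y_0$. By continuity of $K$-theory, every class $a$ defined near $y_0$ satisfies
\begin{equation}\label{rank}
\rk_ya=m(y)\rk_{y_0}a\qquad\text{for all $y$ near $y_0$.}
\end{equation}
In particular, the germ of $m$ at $y_0$ is independent of choices. By Fell's criterion \cite[4.5.3, 4.5.4]{Dix}, $A_Y$ has continuous trace if and only if $m=1$ near each $y_0$.

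\section{Deforming orbits to their tangent spaces}\label{sec:deform}

Let $Y\subseteq\widehat\G$ be locally closed and Hausdorff. Assume that $\dim\Orb_y$ is locally constant on $Y$ and that $\zeta:Y\to\Xi_Y$ is a continuous section. The spaces $W_y=\g_{p(y)}/\ker\omega_{\zeta_y}$ then form a symplectic vector bundle $W\to Y$, with $W_y^*=T_{\zeta_y}\Orb_y$.

Define a bundle of nilpotent Lie algebras over $Y\times[0,1]$ by $\tilde\g_{y,s}=\g_{p(y)}\oplus\R Z$, with $Z$ central and
\[
[U_1,U_2]_{y,s}=s[U_1,U_2]+\zeta_y([U_1,U_2])Z .
\]
For $s>0$, the map $\phi_s(U+cZ)=sU+(c-s^{-1}\zeta_y(U))Z$ is an isomorphism onto the direct sum $\g_{p(y)}\oplus\R$. For $s=0$, the quotient by the central ideal $\ker\omega_{\zeta_y}$ is the Heisenberg algebra of $W_y$.

Identify $\g_{p(y)}^*$ with the hyperplane $\{Z=1\}$ in $\tilde\g_{y,s}^*$. The Kirillov form at a point $v$ of this hyperplane is $\omega_{\zeta_y+sv}$, and the orbit through $v=0$ is
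\begin{equation}\label{orbits}
\tilde\Orb_{y,s}=s^{-1}(\Orb_y-\zeta_y)\quad(s>0),\qquad\tilde\Orb_{y,0}=T_{\zeta_y}\Orb_y .
\end{equation}
Let $\tilde\Xi$ be the union of these orbits and $\tilde Y$ the corresponding set of representations.

\begin{lemma}\label{ends}
Assume that $\tilde\Xi$ is locally closed. Then $\tilde Y$ is locally closed and homeomorphic to $Y\times[0,1]$. Over $s=1$, the objects $\tilde\Xi$, $A_{\tilde Y}$ and $\mu_{\tilde Y}$ restrict to $\Xi_Y$, $A_Y$ and $\mu_Y$. Over $s=0$, they restrict to those of Lemma \ref{heis} for $W$.
\end{lemma}

\begin{proof}
The projection $\tilde Y\to Y\times[0,1]$ is a continuous bijection, and the points $v=0$ give a continuous inverse. The statement for $s=0$ follows by passing to the Heisenberg quotient.

For $s=1$, apply $\phi_1$ and evaluate at the character $1$ of the direct factor $\R$. This identifies the deformation algebra with the restriction of $C_0(Y)\otimes\mathbb A_Y$ to the pairs $(y,\pi)$ with $\pi$ lying over $y$. The spectrum of $\mathbb A_Y$ maps continuously to $Y$, so $C_0(Y)$ acts centrally on $\mathbb A_Y$. The map $f\otimes a\mapsto fa$ identifies this restriction with $\mathbb A_Y$, compatibly with $\mathrm{ev}_0$ and $\mathrm{ev}_1$.
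\end{proof}

The part of $\tilde\Xi$ over $s>0$ is homeomorphic to $\Xi_Y\times(0,1]$ and has no $K$-theory. Under the assumption of the lemma, restriction to $s=0$ is therefore an isomorphism $K^*(\tilde\Xi)\to K^*(W^*)$. Its inverse, followed by restriction to $s=1$, is a map $\kappa:K^*(W^*)\to K^*(\Xi_Y)$. The Thom map of Theorem \ref{bundle} is
\[
\tau_Y=\kappa\circ\Th .
\]

\begin{proposition}\label{one}
For every $y\in\widehat\G$, the class $\mu_{\{y\}}(b_y)$ has rank one.
\end{proposition}

\begin{proof}
Take $Y=\{y\}$ and any $\zeta\in\Orb_y$. By (N2) for the Lie algebra $\g_{p(y)}$, the orbit is the graph of a polynomial map $P:V\to V'$. Write $\zeta=(u,P(u))$. By \eqref{orbits}, $\tilde\Orb_{y,s}$ is the graph of
\[
P_s(w)=s^{-1}\big(P(u+sw)-P(u)\big),
\]
which is a polynomial in $(s,w)$. This includes $s=0$. Hence $\tilde\Xi\cong[0,1]\times V$ is closed.

For $v\in\tilde\Orb_{y,s}$ we have $\zeta+sv\in\Orb_y$, so the Pfaffian in (N3) is the same constant on all of $\tilde\Xi$. All the orbits thus induce the same orientation and the same measure $c\,\mathrm dw$ on $V$. For $f\in C_c^\infty(\tilde\G)$, the character formula reads
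\[
\Tr\pi_s(f)=c\int_V\hat f_s\big(w,P_s(w),1\big)\,\mathrm dw .
\]
This is continuous in $s$ by dominated convergence. Such functions form a dense $*$-subalgebra, so $A_{\tilde Y}$ has continuous trace.

Let $b\in K^0(\tilde\Xi)$ be the pull back of the Bott class of $V$. By \eqref{rank}, the rank of $\mu_{\tilde Y}(b)$ is independent of $s$. By Lemmas \ref{heis} and \ref{ends}, it equals one at $s=0$ and equals the rank of $\mu_{\{y\}}(b_y)$ at $s=1$.
\end{proof}

\section{A geometric criterion for continuous trace}\label{sec:crit}

Let $Y\subseteq\widehat\G$ be locally closed and Hausdorff, and let $\eta_0\in\Orb_{y_0}$ with $y_0\in Y$. Trivialize the vector bundle $\g^*$ near $p(y_0)$. On its fibres take affine coordinates in $V\oplus V'$ with origin $\eta_0$, where $V=T_{\eta_0}\Orb_{y_0}$ and $V'$ is a complement. Put $2d=\dim V$.

A \emph{box} at $\eta_0$ consists of open balls $B\subseteq V$ and $B'\subseteq V'$ about the origin, and a compact neighbourhood $K$ of $y_0$ in $Y$, such that:
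\begin{enumerate}[(B1)]
\item for all $\eta\in\bar B\times\bar B'$ over $p(K)$, the form $\omega_\eta$ is nondegenerate on $(V')^\perp$ and defines the same orientation as $\omega_{\eta_0}$;
\item $\Xi_K\cap(\bar B\times\bar B')$ is compact and disjoint from $\bar B\times\partial B'$;
\item $\Orb_{y_0}\cap(B\times B')$ is the graph of a map $B\to B'$.
\end{enumerate}

Arbitrarily small boxes exist. Indeed, (B1) is an open condition. Since $\Orb_{y_0}$ is embedded, we can choose small balls so that (B3) holds and $\Orb_{y_0}$ misses $\bar B\times\partial B'$. The compactness in (B2) holds for small data because $\Xi_Y$ is locally closed and $\Xi_K$ is closed in $\Xi_Y$. Finally, $q(\Xi_K\cap(\bar B\times\partial B'))$ is compact and does not contain $y_0$, so we can shrink $K$ to avoid it.

By (B2), the projection $\ell:\Xi_K\cap(B\times B')\to B$ is proper. If $y\in K$ and $\dim\Orb_y=2d$, then by (B1) the map $\ell$ is an orientation preserving local diffeomorphism on $\Orb_y\cap(B\times B')$. This set is then a disjoint union of finitely many graphs over $B$. Let $n(y)$ be their number.

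\begin{proposition}\label{criterion}
For every box and all $y$ near $y_0$, we have $\dim\Orb_y=2d$ and $n(y)=m(y)$. Consequently $\dim\Orb_y$ is locally constant on $Y$, and the following are equivalent:
\begin{enumerate}[i)]
\item $A_Y$ has continuous trace.
\item For every $y_0$ and every box at a point of $\Orb_{y_0}$, we have $n=1$ near $y_0$.
\item For every $y_0$ there is a box at some point of $\Orb_{y_0}$ with $n\le1$ near $y_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Pull the Bott class of $B$ back along $\ell$ and extend it by zero to a class $b\in K^0(\Xi_K)$. If $\dim\Orb_y=2d$, then $b|_{\Orb_y}=n(y)b_y$. If $\dim\Orb_y\ne2d$, then $b|_{\Orb_y}=0$, because its Chern character lies in $H^{2d}_c(\Orb_y)=0$.

By naturality and Proposition \ref{one}, $\rk_y\mu_K(b)$ equals $n(y)$ in the first case and $0$ in the second. At $y_0$ it equals $1$, by (B3). By \eqref{rank}, it therefore equals $m(y)\ge1$ for $y$ near $y_0$. This excludes the second case and gives $n(y)=m(y)$. The equivalences now follow from Fell's criterion.
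\end{proof}

\begin{corollary}\label{charts}
Assume that $A_Y$ has continuous trace. In any box, after shrinking $K$, each $\Orb_y\cap(B\times B')$ with $y\in K$ is the graph of one smooth map $h_y:B\to B'$. Both $h_y(v)$ and $Dh_y(v)$ are continuous in $(y,v)$.
\end{corollary}

\begin{proof}
The map $(q,\ell):\Xi_K\cap(B\times B')\to K\times B$ is a proper continuous bijection, hence a homeomorphism. This gives continuity of $h$. By (B1), the tangent space of the graph at $\eta$ is $\omega_\eta((V')^\perp,\cdot\,)$, which is continuous in $\eta$.
\end{proof}

\section{The bundle of representations}\label{sec:bundle}

We need Michael's selection theorem \cite[Theorem 1.2]{Mi} in the following form. Let $Y$ be paracompact and finite-dimensional, and let $y\mapsto S_y$ be a lower semicontinuous map to the nonempty closed subsets of a complete metric space. Assume that the sets $S_y$ are contractible and equi-locally contractible. The latter means that each neighbourhood $O$ of a point of $\bigcup_yS_y$ contains a neighbourhood $O'$ such that, for all $y$, spheres in $S_y\cap O'$ contract in $S_y\cap O$. Then there is a continuous selection.

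\begin{proof}[Proof of Theorem \ref{bundle}]
\emph{Step 1: a section.} The space $\Xi_Y$ is locally compact and second countable, hence completely metrizable. The orbits are closed and contractible, and $y\mapsto\Orb_y$ is lower semicontinuous because $q$ is open. The product charts $K\times B$ of Corollary \ref{charts} show that the orbits are equi-locally contractible. They also embed $Y$ locally in $\g^*$, so $Y$ is finite-dimensional. Michael's theorem gives a continuous section $\zeta$. The orbit dimension is locally constant by Proposition \ref{criterion}, so Section \ref{sec:deform} applies.

\emph{Step 2: $\tilde\Xi$ is locally closed.} Over $s>0$, it is the preimage of the set $\{(y,\eta):\eta\in\Orb_y\}$ under $(y,s,v)\mapsto(y,\zeta_y+sv)$. That set is closed in $Y\times\Xi_Y$, since $Y$ is Hausdorff, and hence locally closed in $Y\times\g^*$.

To treat $s=0$, fix $y_0$ and a box at $\zeta_{y_0}$ as in Corollary \ref{charts}. For $y$ in an open neighbourhood $O$ of $y_0$ we have $\zeta_y=(u_y,h_y(u_y))$ with $u_y\in B$. The set
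\[
\mathcal U=\{(y,s,v):y\in O,\ \zeta_y+sv\in B\times B'\}
\]
is open in the hyperplane bundle $\{Z=1\}$. It contains every point of that bundle over $O\times\{0\}$, and every point $(y,s,0)$ with $y\in O$. Write $v=(w,w')\in V\oplus V'$. By \eqref{orbits}, a point of $\mathcal U$ lies in $\tilde\Xi$ if and only if
\begin{equation}\label{graph}
w'=\int_0^1Dh_y(u_y+\theta sw)\,w\,\mathrm d\theta .
\end{equation}
This holds for $s=0$ as well as for $s>0$. The right hand side is continuous in $(y,s,w)$, so $\tilde\Xi\cap\mathcal U$ is closed in $\mathcal U$. Thus Lemma \ref{ends} applies, $\tau_Y$ is defined, and i) is proved.

\emph{Step 3: $A_{\tilde Y}$ has continuous trace.} For every $s_0\in[0,1]$, the tangent space of $\tilde\Orb_{y_0,s_0}$ at $v=0$ is $V$. Take a box at this point, with $V'\oplus\R Z^*$ as the complement, so small that it meets $\{Z=1\}$ inside $\mathcal U$. By \eqref{graph}, each orbit of $\tilde Y$ meets this box in at most one graph. Proposition \ref{criterion}.iii) now applies to $\tilde Y$.

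\emph{Step 4: the bundle.} The Dixmier--Douady class of $A_{\tilde Y}$ lies in $\check H^3(Y\times[0,1],\Z)$. It vanishes over $s=0$, where the algebra is $C_0(Y,\K(\mathcal F))$, and so it vanishes by homotopy invariance. Hence $A_{\tilde Y}\cong C_0(\tilde Y,\K(\tilde\Hb))$ for a continuous field of Hilbert spaces $\tilde\Hb$, unique up to a line bundle \cite[Chapter 10]{Dix}, \cite{RW}. The field is locally trivial: the base is finite-dimensional, and locally the fibres are either all one-dimensional or all separable and infinite-dimensional \cite[10.8.7]{Dix}.

After tensoring with a line bundle pulled back from $Y$, we have $\tilde\Hb|_{s=0}\cong\mathcal F$ as bundles of representations. Put $\Hb=\tilde\Hb|_{s=1}$. This proves ii).

\emph{Step 5: the Thom map.} Given $\xi\in K^*(Y)$, let $x\in K^*(\tilde\Xi)$ be the class that restricts to $\Th(\xi)$ at $s=0$. By Lemmas \ref{heis} and \ref{ends}, the class $M_{\tilde\Hb}\mu_{\tilde Y}(x)\in K^*(Y\times[0,1])$ restricts to $\xi$ at $s=0$ and to $M_\Hb\mu_Y\tau_Y(\xi)$ at $s=1$. The two restrictions agree, which proves iii).
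\end{proof}

The next statement extends the localized Connes--Thom isomorphism of \cite{Mo2} to sets that are not invariant under homotheties.

\begin{corollary}\label{iso}
The map $\mu_Y$ is an isomorphism for every locally closed $Y\subseteq\widehat\G$. If $A_Y$ has continuous trace, then $\mu_Y^{-1}=\tau_Y\circ M_\Hb$.
\end{corollary}

\begin{proof}
By the five lemma, it suffices to prove the first claim when $Y$ lies in a stratum. Then $A_Y$ has continuous trace, and the orbits are graphs of polynomials as in (N2). Taking difference quotients as in Proposition \ref{one} gives $\tilde\Xi\cong Y\times[0,1]\times V$. So $\kappa$ and $\tau_Y$ are bijective, and Theorem \ref{bundle}.iii) shows that $\mu_Y$ is bijective. The second claim follows from the first and Theorem \ref{bundle}.iii).
\end{proof}

\section{Index theorems for $H$-elliptic operators}\label{sec:index}

Now let $X$ be a compact Carnot manifold and $\G=T_HX$. A splitting of the filtration identifies $\g^*$ with $T^*X$, and $\mu_{\widehat\G}$ is the Connes--Thom isomorphism $\psi$. Let $\PD:K^*(T^*X)\to K_*(X)$ be Poincar\'e duality, that is, cap product with $[T^*X]$ followed by projection to $X$. It is an isomorphism. We use the following result, which holds on every compact Carnot manifold \cite[Theorem 4 and Section 25]{GK}: for $H$-elliptic $D$,
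\begin{equation}\label{vanerp}
[D]=\PD\big(\psi^{-1}[\sigma_H(D)]\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\Xi_\Gamma$ is open in $T^*X$. The orbits in it have locally constant dimension, so they form a smooth foliation. By Corollary \ref{charts}, $q$ maps small transversals $\ell^{-1}(0)$ homeomorphically onto open subsets of $\Gamma$. Hence $\Gamma$ is a Hausdorff manifold, with components of even dimension, and $q:\Xi_\Gamma\to\Gamma$ is a submersion.

A continuous section of a submersion can be approximated by smooth sections, so we take $\zeta$ smooth. It is an embedding $\zeta:\Gamma\to T^*X$ over $X$, with complex normal bundle $W^*$. Give $\Gamma$ the spin$^c$-structure for which $T\Gamma\oplus W^*\cong\zeta^*T(T^*X)$ respects $K$-orientations, and let $\Hb$ be as in Theorem \ref{bundle}.iii).

Let $\nu:W^*\to\Xi_\Gamma$ be a fibrewise tubular neighbourhood of $\zeta$. Then $(v,s)\mapsto s^{-1}(\nu(sv)-\zeta)$ extends to an open embedding $W^*\times[0,1]\to\tilde\Xi$ which is the identity at $s=0$. So $\kappa$ is extension by zero along $\nu$, and $\tau_\Gamma$ followed by extension to $T^*X$ is the wrong way map $\zeta_!$. By naturality of $\mu$ and Theorem \ref{bundle}.iii),
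\[
\psi(\zeta_!\xi)=\iota_*\mu_\Gamma\tau_\Gamma(\xi)=\iota_*M_\Hb^{-1}(\xi).
\]
Functoriality of wrong way maps gives $\PD(\zeta_!\xi)=p_*(\xi\cap[\Gamma])$. Therefore
\begin{equation}\label{key}
\PD\circ\psi^{-1}\big(\iota_*M_\Hb^{-1}(\xi)\big)=p_*(\xi\cap[\Gamma])\qquad\text{for all }\xi\in K^*(\Gamma).
\end{equation}
Since $\PD\circ\psi^{-1}$ is injective, \eqref{vanerp} and \eqref{key} prove the equivalence in i). The integral is the Atiyah--Singer formula for the cycle $(\Gamma,\xi,p)$. Item ii) is exactness of the $K$-theory sequence of the ideal $I_\Gamma$.

For iii), compose a section of $p$ with $\zeta$ to get a section of $T^*X$ with values in $\Xi_\Gamma$. A small ball bundle around it lies in $\Xi_\Gamma$, and its $K$-theory maps bijectively to $K^*(T^*X)$. So $K^*(\Xi_\Gamma)\to K^*(T^*X)$ is onto, and by Corollary \ref{iso} so is $\iota_*$.
\end{proof}

When the symbol does not vanish on the nongeneric representations, one can work through them one layer at a time. Mohsen \cite{Mo2} points out that the Connes--Thom map can in principle be inverted in this way. Corollary \ref{iso} identifies each step for any decomposition with continuous trace.

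Let $\widehat{T_HX}=\Gamma_1\sqcup\dots\sqcup\Gamma_r$ be a partition such that each $O_k=\Gamma_1\cup\dots\cup\Gamma_k$ is open and each $A_{\Gamma_k}$ has continuous trace. The strata form such a partition. Let $\Hb_k\to\Gamma_k$ be the bundles of Theorem \ref{bundle}.iii). Put $a_r=[\sigma_H(D)]$. For $k=r,\dots,1$, given $a_k\in K_0(A_{O_k})$:
\begin{enumerate}[(1)]
\item set $\xi_k=M_{\Hb_k}(a_k|_{\Gamma_k})\in K^0(\Gamma_k)$;
\item choose $x_k\in K^0(\Xi_{O_k})$ that restricts to $\tau_{\Gamma_k}(\xi_k)$ on $\Xi_{\Gamma_k}$;
\item choose $a_{k-1}\in K_0(A_{O_{k-1}})$ that maps to $a_k-\mu_{O_k}(x_k)$.
\end{enumerate}

\begin{theorem}\label{strata}
For every $H$-elliptic operator $D$ on every compact Carnot manifold, these choices are possible at each step, whatever the earlier choices were. For any such choices,
\[
[D]=p_*(\xi_1\cap[\Gamma_1])+\sum_{k=2}^r\PD(x_k),
\]
where $x_k$ is extended by zero to $T^*X$.
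\end{theorem}

\begin{proof}
By Corollary \ref{iso}, the class $\mu_{O_k}^{-1}(a_k)$ is one possible choice in (2). For any choice, $a_k-\mu_{O_k}(x_k)$ vanishes on $\Gamma_k$ by Theorem \ref{bundle}.iii), so (3) is possible by exactness. Since $O_0$ is empty, summing gives $[\sigma_H(D)]=\sum_k\psi(x_k)$, with $x_1=\tau_{\Gamma_1}(\xi_1)$. Now apply \eqref{vanerp} and \eqref{key}.
\end{proof}

\section{Examples and a counterexample}\label{sec:examples}

In the first three examples Theorem \ref{main}.iii) applies, so the formula holds for every $H$-elliptic operator.

\begin{example}[Depth two]
Let the Carnot structure be given by any subbundle $H\subseteq TX$. The orbits are the affine spaces $\eta+\operatorname{ran}\omega_\eta$. Let $\Xi$ be the dense open set on which the rank of $\omega_\eta$ is locally constant. There $\operatorname{ran}\omega_\eta$ is continuous in $\eta$, so the orbit relation is closed and $\Gamma=q(\Xi)$ is Hausdorff. An affine space meets a box in a connected set, so $\Gamma$ is admissible by Proposition \ref{criterion}. It has a section if some one-form $\theta$ annihilates $H$ and $\mathrm d\theta|_H$ has everywhere the largest rank that occurs on $\g^*$. The osculating groups may vary from point to point.
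\end{example}

\begin{example}[Engel manifolds]
Here the osculating algebra has the relations $[Y_2,Y_4]=Y_1$ and $[Y_3,Y_4]=Y_2$, and it has no flat orbits. The orbits with $\eta_1\neq0$ are the level sets of $\eta_1$ and $2\eta_1\eta_3-\eta_2^2$. They are graphs over the $(\eta_2,\eta_4)$-plane, so they form an admissible set. It has a section when the line bundle $TX/T^{-2}X$ is trivial.
\end{example}

\begin{example}[Nilmanifolds]
Let $X$ be the quotient of any graded nilpotent group $N$ by a cocompact lattice, with the invariant Carnot structure. Then $T_HX=X\times N$, and $X\times\Omega_1$ is admissible and has a section. This covers the unipotent upper triangular groups of every size.
\end{example}

We turn to the obstruction.

\begin{proposition}\label{obstruction}
Assume that no osculating group of $X$ is abelian, and let $D:C^\infty(X;E)\to C^\infty(X;F)$ be $H$-elliptic. If $k[D]=p_*(\xi\cap[\Gamma])$ for an admissible $\Gamma$, then $k([E]-[F])=0$ in $K^0(X)$.
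\end{proposition}

\begin{proof}
The orbits of positive dimension are dense in every fibre of $\g^*$. Since $\Gamma$ is open and the orbit dimension is locally constant on it, $\Gamma$ contains no character. So the trivial representations $\varepsilon:C^*(T_HX)\to C(X)$ vanish on $I_\Gamma$. By \eqref{vanerp} and \eqref{key}, $k[\sigma_H(D)]$ comes from $I_\Gamma$, and thus $k\,\varepsilon_*[\sigma_H(D)]=0$. The class $\varepsilon_*[\sigma_H(D)]$ is given by a Kasparov cycle on the finitely generated projective module $C(X;E\oplus F)$, so it equals $[E]-[F]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $H\subseteq T\C P^3$ be the kernel of
\[
z_0\,\mathrm dz_1-z_1\,\mathrm dz_0+z_2\,\mathrm dz_3-z_3\,\mathrm dz_2 .
\]
It has complex rank two, and $L=TX/H\cong\mathcal O(2)$. The Levi bracket $H\times H\to L$ is complex bilinear and nondegenerate. So every osculating group is the complex Heisenberg group, and its orbits with nonzero central character are flat. This gives (a) and (b).

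Choose Hermitian metrics. Let $S^\pm=\wedge_\C^{\rm ev/odd}H$, with Clifford multiplication $c(e):S^+\to S^-$ for $e\in H$, and put $E_0=S^+\otimes S^+$ and $E_1=S^-\otimes S^-$. For real orthonormal frames $(e_j)$ of $H$ and $(f_l)$ of $L$, define
\[
P=\sum_{j,k}e_je_k\otimes c(e_j)\otimes c(e_k),\qquad T=\sum_lf_l\otimes f_l .
\]
The first tensor factors lie in the degree two part of the enveloping algebra of $\g$. The last factor of $T$ is viewed as a map $\C\to L$. Both expressions are independent of the frames. Let $D$ be a differential operator with principal symbol
\[
\sigma=\begin{pmatrix}P&-T^*\\T&P^*\end{pmatrix}:\ E=E_0\oplus(E_1\otimes L)\longrightarrow F=E_1\oplus(E_0\otimes L).
\]
This construction is modelled on the Dirac type Rockland operators of \cite{Mo1}.

Let $\pi$ be a nontrivial irreducible representation, and let $\theta\in L_x^*$ be the real covector given by its central character. Then $\pi(T)$ is multiplication by a vector in $L_x$ of length $|\theta|$, and it commutes with $\pi(P)$ and $\pi(P^*)$. Hence
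\[
\pi(\sigma^*\sigma)=\operatorname{diag}\big(\pi(P^*P),\pi(PP^*)\big)+|\theta|^2,
\]
and similarly for $\pi(\sigma\sigma^*)$. If $\theta\ne0$, then $\pi(\sigma)$ and $\pi(\sigma^*)$ are injective. If $\theta=0$, then $\pi$ is a character $\eta\in H_x^*\setminus\{0\}$, and $\pi(P)=-c(\eta)\otimes c(\eta)$ is invertible. So $D$ is $H$-elliptic.

Finally,
\[
[E]-[F]=([S^+]-[S^-])([S^+]+[S^-])(1-[L]).
\]
The Chern characters of the three factors have lowest order terms $c_2(H)$, $4$ and $-c_1(L)$. Since $c_2(H)c_1(L)=c_3(TX)$,
\[
\int_X\ch([E]-[F])=-4\chi(\C P^3)=-16 .
\]
So $[E]-[F]$ has infinite order, and Proposition \ref{obstruction} gives the first claim. The wrong way map in (c) is Poincar\'e dual to $\xi\mapsto p_*(\xi\cap[\Gamma_X])$, so it is not onto.
\end{proof}

\begin{remark}
The discussion of polycontact manifolds in \cite[Section 18]{GK} asserts that $TX/H$ is trivial for holomorphic contact structures. This does not hold in general, as $\C P^3$ shows. The example depends on the nontriviality of this line bundle.
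\end{remark}

\section{An outlook}

Two problems are not settled here. The conjecture of Raeburn and Rosenberg is stated for all exponential groups, and Corollary \ref{conj} proves only the nilpotent case. Our argument uses nilpotency through the free nilpotent cover and the facts (N1)--(N3).

Also, as in \cite{GK}, the class $\xi$ in Theorem \ref{main} comes from a choice of lift, and Theorem \ref{strata} involves further choices. We do not obtain a local formula in the symbol of the kind known on contact manifolds \cite{GvE1}.

\end{document}
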